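# Exact Identification of Hysteretic Tip–Sample Forces in Dynamic Mode Atomic Force Microscopy

Claude

*Autonomous unpublished manuscript*

## Abstract

Dissipation in a tapping atomic force microscope can be described by a force with separate approach and retract branches. The existing theory for identifying such a force treats the tip motion as a sinusoid. We prove that amplitude and phase curves determine both branches under the exact nonlinear equation of a single-mode cantilever. The force need not have a parametric form or be small; the main assumption is an explicit short-contact condition. Any model that reproduces the curves within $\varepsilon$ has potentials correct to $O(\varepsilon)$. If the forces have $n$ bounded derivatives, they are correct to $O(\varepsilon^{n/(n+1)})$. Both exponents are optimal. We also show that on stiff samples no describing function reproduces the exact steady states.

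## 1 Introduction

The force acting during a collision is seldom observed directly and must be inferred from the motion it produces. The dynamic mode atomic force microscope (AFM) is a typical case. A driven cantilever touches a sample once per cycle, and the instrument records the amplitude and phase of the first harmonic as the separation varies.

Basso, Materassi and Salapaka [1] modelled this collision by two positional forces, one for the approach and one for the retraction. They computed separation–amplitude curves by harmonic balance and fitted finitely many force coefficients by least squares. Nonparametric inversion formulas are available for frequency modulation [2–4], amplitude modulation [5–9] and amplitude sweeps [10]. Several of them also recover dissipation. They rest on sinusoidal motion; see [11] for a comparison. Their errors depend on the interaction strength [12] and can be large for rapidly varying forces [13]. Santos [14] finds in simulations that the Sader–Jarvis formula returns an average of the two branches of a contact hysteresis.

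The sinusoidal assumption can be avoided by recording the whole waveform [15], or by fitting a simulated oscillator to the data [16]. The closest work is that of Dagdeviren, Basaran and Guner [17], who iterate inversion formulas against a time-integrated oscillator until a conservative force reproduces the frequency shifts. Their evidence that the resulting force is the true one comes from numerical tests. To our knowledge, no theorem states that first-harmonic data determine the force under the exact dynamics, even without hysteresis.

We prove such a theorem for tapping operation. Its features are:

*i)* both branches are arbitrary Lipschitz functions in the interaction zone, and all harmonics of the motion are retained;

*ii)* the hypotheses do not require the repulsive force or the contact stiffness to be small;

*iii)* the curves may have folds, and may come from sweeps of separation, drive or frequency;

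*iv)* the error bound holds for every admissible fit to finitely many noisy measurements, with optimal dependence on the noise.

Recovering a potential from travel times is Abel's classical idea [18], used for the AFM by Dürig [2]. We also use the standard treatment of Abel equations with variable kernels [19] and the periodic Green functions of vibro-impact theory [20]. The new ingredient is a comparison of two exact orbits across the turning point, where the force jumps.

Sections 2 and 3 describe the force laws and the AFM model. Section 4 analyses the exact periodic orbits, and Section 5 proves the identification theorem. Section 6 evaluates its hypotheses for the cantilever of [1].

## 2 Hysteretic collision laws

Let $\delta$ be the tip–sample distance. Following [1], the force is

$$
h(\delta,\dot\delta)=\begin{cases}h^-(\delta),&\dot\delta<0,\\ h^+(\delta),&\dot\delta\ge0,\end{cases}
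\qquad U^\pm(x)=\int_x^0h^\pm(y)\,dy .
\tag{1}
$$

A collision reaching the distance $z<0$ dissipates the energy $U^-(z)-U^+(z)$.

Fix constants $\Lambda,H>0$ and $\lambda\in[0,\Lambda]$. A *law* is a pair of $\Lambda$-Lipschitz functions $h^\pm\ge-H$ which coincide on $x\ge0$ with a known tail $h_\infty\le0$. The tail is $\lambda$-Lipschitz. It may be zero or, for instance, a van der Waals attraction. On $x<0$ both branches are unknown.

The origin of $x$ is fixed by this convention. Shifting the separation and the law together does not change the data.

## 3 AFM model

The cantilever has transfer function $L(s)=(s^2+2\xi s+1)^{-1}$ with known $\xi>0$. Frequencies are divided by the natural frequency and forces by the spring constant. Using the phase of a drive of frequency $\omega$ as time, the equation is

$$
\mu\ddot\delta+\beta\dot\delta+\delta=p(t)+h(\delta,\dot\delta),\qquad p(t)=l+\Gamma\cos(t+\phi),
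\tag{2}
$$

where $l$ is the separation, $\mu=\omega^2$ and $\beta=2\xi\omega$.

### 3.1 Tapping orbits

An orbit is a $2\pi$-periodic function with Lipschitz derivative that satisfies (2) almost everywhere. We choose the time origin so that its first harmonic is $-B\cos t$ with $B\ge0$. Its *data* are

$$
\mathbf d=(l,\ \omega,\ \Gamma e^{i\phi},\ B).
$$

Neither the mean deflection nor any higher harmonic is measured. The parameters $l$ and $\omega$ range over fixed compact subsets of $(0,\infty)$.

Fix a window $J=[-T,T]$ with $0<T<\pi/2$, and positive constants $Z,b_0,b_1,g,\eta$. A *tapping orbit* is one that satisfies

$$
\begin{gathered}
\delta\ge0\ \text{ for } T\le|t|\le\pi,\qquad \dot\delta(-T)<0<\dot\delta(T),\\
-Z\le\delta\le b_0l\ \text{ and }\ |\dot\delta|\le b_1l\ \text{ on }J,\qquad \Gamma\le gl,\qquad H\le\eta l .
\end{gathered}
\tag{3}
$$

### 3.2 The short-contact condition

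Let $N$ be the least constant such that

$$
\max_{t\in\{T,\,2\pi-T\}}\max\big(|u(t)|,|\dot u(t)|\big)\le N\left|\int_T^{2\pi-T}u\,e^{-it}dt\right|
\tag{4}
$$

for all real solutions of $\mu\ddot u+\beta\dot u+(1-k(t))u=0$ with measurable $|k|\le\lambda$. Section 6 bounds $N$ explicitly. Put

$$
\alpha=1-b_0-\eta-(1+2T)g-4\beta b_1,\qquad \bar\alpha=1+g+(\mu+2\beta)b_1 .
$$

We assume throughout, with a margin uniform in $\omega$, that

$$
2TN\bar\alpha<\alpha .
\tag{5}
$$

Neither $\Lambda$ nor an upper bound on $h$ appears in (5). The positivity of $\alpha$ is a form of Giessibl's requirement that the spring force exceed the adhesion [21].

Equations (2) and (3) give

$$
\mu\ddot\delta\ge\alpha l\quad\text{on }J.
\tag{6}
$$

A tapping orbit therefore has a unique turning time $\tau\in(-T,T)$ and a closest approach $z=\delta(\tau)$. The one-sided limits of $\mu\ddot\delta$ at $\tau$ are

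$$
a^\pm=p(\tau)-z+h^\pm(z)\ge\alpha l .
\tag{7}
$$

Below, $c$, $C$ and $O(\cdot)$ involve only the fixed constants, unless stated otherwise. The functions $\delta,\dot\delta,\ddot\delta$ are bounded by $C$ over the whole period.

## 4 Frequency Analysis beyond Harmonic Balance

In Sections 4.1 and 4.2 we take $h_\infty=0$, and **the constants do not depend on $\Lambda$**. We also assume

$$
b_0>1-\cos T,\qquad b_1>\sin T,\qquad g>|L(i\omega)|^{-1},
\tag{8}
$$

so that the grazing sinusoid $l(1-\cos t)$ satisfies the height, speed and drive bounds in (3) strictly.

### 4.1 Exact orbits with a prescribed closest approach

Fix $\omega$ and $l\ge H/\eta$. Let $z\in[-Z,0)$ satisfy

$$
|z|\le\theta l,\qquad U^\pm(z)\le\theta l^2,
\tag{9}
$$

with $\theta$ small. The sinusoid $\delta_0=l-(l-z)\cos t$ is the free response to the drive $\mathrm{Re}(\chi_0e^{it})$, where $\chi_0=-(l-z)/L(i\omega)$.

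Take $\chi$ in a small disc about $\chi_0$, of radius independent of $\theta$, on which $|\chi|\le gl$. With drive $\mathrm{Re}(\chi e^{it})$, start from $\delta(0)=z$, $\dot\delta(0)=0$. Integrate forward with $h^+$ and backward with $h^-$, switching the force off once $\delta$ reaches $0$. Let $f(t)$ be the applied force and $F=\int_{-\pi}^{\pi}|f|\,dt$.

As long as $\delta<0$ and $|\dot\delta|\le b_1l$, the inequality in (6) holds, and the work–energy identity gives

$$
\tfrac12\mu\dot\delta^2\le U^\pm(z)+Cl|z|\le C\theta l^2 .
$$

For small $\theta$ the speed bound is thus never reached, and $\delta$ crosses $0$ transversally within a time $C\sqrt{|z|/l}$. Integrating the equation over this time and using $f\ge-H$ gives $F\le C\sqrt\theta\,l$.

The difference $\delta-\delta_0$ solves the linear equation with zero initial state and input $\mathrm{Re}((\chi-\chi_0)e^{it})+f$. The mismatch between its states at $\pi$ and $-\pi$ is therefore

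$$
\mathsf M(\chi-\chi_0)+O(F),
$$

where $\mathsf M$ is real-linear and the remainder is continuous in $\chi$. The map $\mathsf M$ is invertible. Indeed, a vector in its kernel produces a periodic linear response, which is a sinusoid with zero initial state and hence vanishes. For small $\theta$, Brouwer's theorem gives a $\chi$ with zero mismatch. For this $\chi$,

$$
\|\delta-\delta_0\|_{C^1}\le CF\le C\sqrt\theta\,l .
\tag{10}
$$

The first harmonic of $\delta$ is $-B\cos(t-t_0)$ with $t_0=O(F/l)$. By (8) and (10), the shift by $t_0$ makes $\delta$ satisfy (3). It is then convex in the window and positive outside it, so it makes no second contact and solves (2). We have proved the following.

**Proposition 1.** *There is $\theta_0>0$, independent of $\Lambda$, such that whenever (9) holds with $\theta\le\theta_0$, some drive sustains a tapping orbit with closest approach $z$. With time measured from the turning point, this orbit satisfies (10).*

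### 4.2 Failure of describing functions on stiff samples

Let $\omega>1/2$ and $h^\pm(x)=\Lambda\max(-x,0)$ with $\Lambda=2\theta l^2/z^2$, so that $U^\pm(z)=\theta l^2$. We fix a small $\theta$ and let $z\to0^-$.

At the exit from contact, the work–energy identity gives $\mu\dot\delta^2/2\ge\theta l^2-Cl|z|$. On the other hand, (10) gives $|\dot\delta|\le C(\sqrt{l|z|}+F)$ there. Hence $F$ stays bounded away from zero.

Denoting the mean deflection by $A$, Fourier expansion gives

$$
\delta(t)=l+A-B\cos(t-t_0)+\int_{-\pi}^{\pi}G_2(t-s)f(s)\,ds,\qquad
G_2(t)=\frac1{2\pi}\sum_{|j|\ge2}L(ij\omega)e^{ijt}.
$$

The function $G_2$ is continuous, and $G_2(0)<0$ because $\mathrm{Re}\,L(ij\omega)<0$ for $|j|\ge2$. The force $f$ is nonnegative and its support shrinks to $0$. Evaluating at $t=0$, we obtain for small $|z|$

$$
l+A-B\ge z-CF^2/l+cF\ge z+(c-C\sqrt\theta)F .
$$

With $\theta$ chosen so that $C\sqrt\theta\le c/2$, this is positive for small $|z|$.

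The sinusoid $l+A-B\cos t$ thus never touches the sample. It is itself an exact orbit, at separation $l+A$ and with a suitable drive. On the tapping orbit, however, $\int fe^{-it}dt\neq0$.

**Proposition 2.** *There is a linear repulsive law with two exact orbits that have the same frequency, mean distance and first harmonic. The first harmonic of the force is zero on one and nonzero on the other.*

Harmonic balance computes the force from the mean distance and the first harmonic alone. It cannot reproduce both orbits, whatever force model is used. The construction works at arbitrarily high quality factors.

### 4.3 Comparison of two orbits

From now on the tail is general and constants may depend on $\Lambda$. Let $\delta$ and $\tilde\delta$ be tapping orbits of laws $h$ and $\tilde h$, with $|\mathbf d-\tilde{\mathbf d}|\le\varepsilon$. We allow the equation of $\tilde\delta$ to contain an additional unknown force bounded by $\varepsilon$. We take $\varepsilon\le\varepsilon_0$, where $\varepsilon_0\le1$ is small enough that (6) holds for $\tilde\delta$ with $\alpha/2$.

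Moving the parameter differences to the right-hand side gives

$$
\mu\ddot{\tilde\delta}+\beta\dot{\tilde\delta}+\tilde\delta=p+\tilde h(\tilde\delta,\dot{\tilde\delta})+r,\qquad |r|\le C\varepsilon .
$$

Define

$$
w=\delta-\tilde\delta,\qquad v=\tfrac12(\dot\delta+\dot{\tilde\delta}),\qquad e^\pm=h^\pm-\tilde h^\pm,\qquad V^\pm=U^\pm-\tilde U^\pm,
$$

$$
m(x)=\max_\pm\sup_{y\ge x}|V^\pm(y)|,\qquad (Iu)(x)=\int_0^\infty\frac{u(x+s)}{\sqrt s}\,ds .
$$

The function $m$ is nonincreasing, is Lipschitz on $[-Z,\infty)$, and vanishes for $x\ge0$. Put

$$
\sigma=(\varepsilon+m(z))^{1/2},\qquad R=\varepsilon+(Im)(z),\qquad X=\max_\pm\max\big(|w(\pm T)|,|\dot w(\pm T)|\big).
$$

We will use two elementary bounds:

$$
|e^\pm|\le C\sigma\ \text{ on }[z,\infty),\qquad \sigma^3\le CR .
\tag{11}
$$

The first follows by optimizing $|e^\pm(x)|\le2m(z)/s+\Lambda s$ over $s>0$. The second holds because $m\ge m(z)/2$ on an interval of length $c\,m(z)$ to the right of $z$.

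Finally, let $t_-=\min(\tau,\tilde\tau)$ and $t_+=\max(\tau,\tilde\tau)$. Both orbits use the approach branch on $J_-=[-T,t_-]$ and the retract branch on $J_+=[t_+,T]$.

**Step 1: the window.** On $J_\pm$ define

$$
\Phi=\mu v\dot w+2\beta vw+U^\pm(\delta)-\tilde U^\pm(\tilde\delta)+\tfrac12(\delta^2-\tilde\delta^2)-pw .
$$

Since $\dot\delta^2-\dot{\tilde\delta}^2=2v\dot w$, the equations of motion give

$$
\dot\Phi=(2\beta\dot v-\dot p)w-r\dot{\tilde\delta}.
\tag{12}
$$

We can also write

$$
\Phi=\mu v\dot w-aw+V^\pm(\delta),\qquad
a=p-\frac{\delta+\tilde\delta}{2}-2\beta v+\int_0^1\tilde h^\pm(\tilde\delta+sw)\,ds .
\tag{13}
$$

By (3),

$$
a\ge(\alpha+2\beta b_1+2Tg)\,l-C\varepsilon .
\tag{14}
$$

At $t=\pm T$ both distances are nonnegative, so $V^\pm(\delta)=0$ and $a\le(1+g+2\beta b_1)l+C\varepsilon$. Therefore

$$
|\Phi(\pm T)|\le\bar\alpha lX+C\varepsilon .
\tag{15}
$$

Fix $t\in J_-$ and let $W=\max_{[-T,t]}|w|$. On this interval $v$ is increasing and nonpositive, so $\int|\dot v|\le b_1l+C\varepsilon$. Equations (12) and (15) give

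$$
|\Phi|\le\bar\alpha lX+(2\beta b_1+2Tg)\,lW+C\varepsilon\quad\text{on }[-T,t].
$$

Suppose $W>0$ is attained at a point $s>-T$. Then $w\dot w\ge0$ at $s$, and so $vw\dot w\le0$. Multiplying (13) by $w$ yields

$$
a(s)W\le|\Phi(s)|+m(\delta(s))\le|\Phi(s)|+m(\delta(t)).
$$

With (14), this gives $\alpha lW\le\bar\alpha lX+m(\delta(t))+C\varepsilon$. The same bound is immediate if $W=0$ or $W$ is attained at $-T$. Running the argument backward from $T$ treats $J_+$. Hence

$$
|w(t)|\le\frac{\bar\alpha}{\alpha}X+C\,m(\delta(t))+C\varepsilon\quad\text{on }J_-\cup J_+ .
\tag{16}
$$

On $[t_-,t_+]$ the two velocities have opposite signs, so $w$ is monotone. There (16) holds with $m(z)$ in place of $m(\delta(t))$.

**Step 2: the rest of the period.** Outside $J$ both orbits feel the same tail. Thus $w$ differs by $O(\varepsilon)$ in $C^1$ from a solution of one of the equations used in (4). The data give

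$$
\int_{-\pi}^{\pi}we^{-it}dt=-\pi(B-\tilde B)=O(\varepsilon).
$$

Consequently $X\le N\int_J|w|\,dt+C\varepsilon$. Insert (16) and use (5) to absorb the term $2TN(\bar\alpha/\alpha)X$. This gives

$$
X+\int_J|w|\,dt\le C\left(\varepsilon+\int_Jm(\delta(t))\,dt+|\tau-\tilde\tau|\,m(z)\right).
\tag{17}
$$

In particular $X\le C\sigma^2$, so $\|w\|_\infty\le C\sigma^2$ over the whole period. By convexity,

$$
c(\tau-\tilde\tau)^2\le\tilde\delta(\tau)-\tilde z\le2\|w\|_\infty ,
$$

and hence $|\tau-\tilde\tau|\le C\sigma$.

Convexity also gives $\dot\delta^2\ge c(\delta-z)$ on $J$, so $\int_Jm(\delta)\,dt\le C(Im)(z)$. By (11), the right-hand side of (17) is at most $CR$. Equations (12) and (15) now imply

$$
|\Phi(t_\pm)|\le CR .
\tag{18}
$$

**Step 3: matching the energies.** On $[t_-,t_+]$ both distances are $z+O(\sigma^2)$ and both velocities are $O(\sigma)$. By (11), $\mu\ddot\delta$ and $\mu\ddot{\tilde\delta}$ both equal $a^\pm+O(\sigma)$ there, each with the sign of the branch it is using. Integrating from the respective turning points, we find at $t_\pm$

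$$
\mu\dot w=a^\pm(\tilde\tau-\tau)+O(\sigma^2)
\tag{19}
$$

and

$$
\tfrac12\mu\dot\delta^2=a^\pm(\delta-z)+O(\sigma^3),\qquad
\tfrac12\mu\dot{\tilde\delta}^2=a^\pm(\tilde\delta-\tilde z)+O(\sigma^3).
$$

Subtracting the last two relations gives $\mu v\dot w=a^\pm(w-z+\tilde z)+O(\sigma^3)$. At the same times, $a=a^\pm+O(\sigma)$ and $V^\pm(\delta)=V^\pm(z)+O(\sigma^3)$. Substituting in (13) and using (18) and (11),

$$
V^\pm(z)=a^\pm(z-\tilde z)+O(R).
\tag{20}
$$

**Step 4: matching the times.** On $J_\pm$,

$$
\mu\ddot w+\beta\dot w+w=e^\pm(\delta)+\big[\tilde h^\pm(\delta)-\tilde h^\pm(\tilde\delta)\big]-r .
$$

Set $P^-=\int_{-T}^\tau e^-(\delta)\,dt$ and $P^+=\int_\tau^Te^+(\delta)\,dt$. Integrate over $J_\pm$, using $X+\|w\|_\infty\le C\sigma^2$. By (11), the omitted parts of $P^\pm$ between $t_-$ and $t_+$ are $O(\sigma^2)$. Thus $\mp\mu\dot w(t_\pm)=P^\pm+O(\sigma^2)$, and (19) gives

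$$
P^\pm=\mp a^\pm(\tilde\tau-\tau)+O(\sigma^2).
\tag{21}
$$

We next express $P^\pm$ through $I$. On one side of the turning point, put $u=|t-\tau|$ and $a_0=a^\pm/\mu$. Since $h^\pm(\delta)-h^\pm(z)=O(u^2)$, equation (2) gives, for a bounded constant $\kappa$,

$$
\begin{aligned}
\ddot\delta&=a_0\big(1+\kappa u+O(u^2)\big),\\
|\dot\delta|&=a_0u\big(1+\kappa u/2+O(u^2)\big),\\
\delta-z&=\tfrac12a_0u^2\big(1+\kappa u/3+O(u^2)\big).
\end{aligned}
$$

Hence $\rho=|\dot\delta|^{-1}-(2a_0(\delta-z))^{-1/2}$ is bounded. Moreover,

$$
\frac{d\rho}{du}=-\frac{\ddot\delta}{\dot\delta^2}+\frac{a_0|\dot\delta|}{(2a_0(\delta-z))^{3/2}}=O(1),
$$

because each of the two fractions equals $1/(a_0u^2)+O(1)$. So $\rho$ has uniformly bounded variation. Change variables to $x=\delta(t)$ and integrate the term containing $\rho$ by parts, using $e^\pm=-dV^\pm/dx$. This yields

$$
P^\pm=\sqrt{\frac{\mu}{2a^\pm}}\,(Ie^\pm)(z)+O(m(z)).
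\tag{22}
$$

For $z\ge0$ both sides vanish.

We now eliminate $z-\tilde z$ from (20), and $\tilde\tau-\tau$ from (21)–(22). When $\tilde h=h$, we have $\sigma^2=\varepsilon$ and $P^\pm=0$, so (21) also bounds $|\tau-\tilde\tau|$ by $C\varepsilon$. Collecting these results gives the following.

**Proposition 3.** *The two orbits satisfy $\|\delta-\tilde\delta\|_\infty\le C(\varepsilon+m(z))$ and*

$$
\left|\frac{V^+(z)}{a^+}-\frac{V^-(z)}{a^-}\right|\le C\big(\varepsilon+(Im)(z)\big),
\tag{23}
$$

$$
\left|\frac{(Ie^+)(z)}{(a^+)^{3/2}}+\frac{(Ie^-)(z)}{(a^-)^{3/2}}\right|\le C\big(\varepsilon+m(z)\big).
\tag{24}
$$

*For two orbits of the same law, $z$, $\tau$ and $a^\pm$ are Lipschitz functions of the data.*

The last assertion extends to data more than $\varepsilon_0$ apart because these quantities are bounded.

In the sinusoidal approximation the two accelerations coincide, and the equations separate into one for the energy loss and one for the mean force. In the exact problem the weights $a^\pm$ couple them.

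## 5 Identification of the Approach and Retract Forces

### 5.1 Uniqueness and error bound

Consider $M$ experiments, that is, tapping orbits $\delta_1,\dots,\delta_M$ of the true law $h$. Suppose that their closest approaches and data satisfy

$$
0=z_0>z_1>\dots>z_M,\qquad z_{j-1}-z_j\le\Delta,\qquad \sum_{j<M}k_j\le K,
\tag{25}
$$

where $k_j=|\mathbf d_{j+1}-\mathbf d_j|$. The depths $z_j$ need not be known.

A law $\tilde h$ is an *$\varepsilon$-fit* if, for every $j$, it has a tapping orbit $\tilde\delta_j$ with data within $\varepsilon$ of $\mathbf d_j$. As in Section 4.3, a residual force of size $\varepsilon$ is allowed. If the recorded data have errors at most $\varepsilon$, any model matching them within $\varepsilon$ is a $2\varepsilon$-fit.

Fits with finitely many coefficients, as in [1], always exist. The piecewise linear interpolant of $h^\pm$ on a mesh of $[-Z,0]$ with step at most $\varepsilon/\Lambda$ is one, since the true orbits solve its equation with residual at most $\varepsilon$.

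Let $\tilde h$ be any $\varepsilon$-fit and put $\varepsilon'=\varepsilon+\Delta$. On $[z_j,z_{j-1})$, let $a^\pm(x)$ be the value (7) for $\delta_j$, and set $\gamma^\pm=(a^\pm)^{-3/2}$. By Proposition 3, the jump of $\gamma^\pm$ at $z_j$ is at most $Ck_j$.

The functions $V^\pm$, $Ie^\pm$, $m$ and $Im$ are Lipschitz on $[-Z,0]$. Therefore (23) and (24) extend from the nodes to all $x\in[z_M,0)$:

$$
\left|\frac{V^+}{a^+}-\frac{V^-}{a^-}\right|\le C(\varepsilon'+Im),\qquad
\Big|\sum_\pm\gamma^\pm Ie^\pm\Big|\le C(\varepsilon'+m).
\tag{26}
$$

We apply $I$ to the second inequality, restricted to $x<0$. For either sign, Fubini's theorem gives

$$
I(\gamma Ie)(x)=\int_0^1\frac{ds}{\sqrt{s(1-s)}}\int_x^0e(y)\,\gamma\big(x+s(y-x)\big)\,dy .
$$

Integrate by parts in $y$. The boundary term is $\gamma(x)V(x)$. Each node $z_j>x$ contributes its jump times the value of $V$ at $x+(z_j-x)/s$. This point is at least $z_j$, so that value is at most $m(z_j)$ in modulus. The outer weight has total mass $\pi$, and we obtain

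$$
\Big|\sum_\pm\gamma^\pm(x)V^\pm(x)\Big|\le C\Big(\varepsilon'+(Im)(x)+\sum_{z_j>x}k_j\,m(z_j)\Big).
\tag{27}
$$

The first inequality of (26) and inequality (27) form a linear system for $V^+(x)$ and $V^-(x)$. Its determinant has modulus $\gamma^+/a^-+\gamma^-/a^+\ge c$. Since the right-hand side of (27) is nonincreasing in $x$, solving the system and taking suprema gives

$$
m(x)\le C_0\Big(\varepsilon'+(Im)(x)+\sum_{z_j>x}k_j\,m(z_j)\Big).
\tag{28}
$$

Choose points $0=x_0>x_1>\dots>x_{i_*}=z_M$, making each step as long as possible subject to

$$
2C_0\sqrt{x_{i-1}-x_i}\le\tfrac14,\qquad C_0\sum_{x_i<z_j<x_{i-1}}k_j\le\tfrac14 .
$$

Every step except the last either has length $(8C_0)^{-2}$, or has nodes of total weight above $1/(4C_0)$ in $[x_i,x_{i-1})$. Hence $i_*\le1+64C_0^2Z+4C_0K$. By (28),

$$
m(x_i)\le C_0\varepsilon'+\tfrac12m(x_i)+C_0\big(2\sqrt Z+K\big)\,m(x_{i-1}).
$$

Starting from $m(0)=0$, induction gives $m(z_M)\le C\varepsilon'$, with $C$ now depending also on $K$. Proposition 3 then bounds the errors in the orbits.

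For the forces we use the Landau–Kolmogorov inequality. For a bounded function $V$ on a half-line with $V^{(n)}$ Lipschitz, it states that

$$
\|V'\|_\infty\le C_n\|V\|_\infty^{n/(n+1)}\,\|V^{(n+1)}\|_\infty^{1/(n+1)} .
$$

Applying it to $V^\pm$ on $[z_M,\infty)$ completes the proof of the main result.

**Theorem 1.** *Assume (5), and let tapping orbits of $h$ satisfy (25). Every $\varepsilon$-fit $\tilde h$ with $\varepsilon\le\varepsilon_0$ satisfies*

$$
\max_\pm\sup_{[z_M,0]}|U^\pm-\tilde U^\pm|+\max_j\|\delta_j-\tilde\delta_j\|_\infty\le C(\varepsilon+\Delta).
\tag{29}
$$

*If the $(n-1)$-th derivatives of $h^\pm-\tilde h^\pm$ are Lipschitz, which always holds for $n=1$, then*

$$
\max_\pm\sup_{[z_M,0]}|h^\pm-\tilde h^\pm|\le C(\varepsilon+\Delta)^{n/(n+1)} .
\tag{30}
$$

*The constants depend on $K$, on the constants of Sections 2 and 3, and in (30) on $n$ and that Lipschitz bound. They do not depend on $M$ or otherwise on the two laws.*

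Condition (25) follows from properties of the data alone. Suppose the data of a family of tapping orbits trace a continuous curve of length at most $K$, starting from an orbit with $z\ge0$. By Proposition 3, $z$ is continuous along the curve and has a minimum $z_*$, which we take to be negative.

Sample the curve with data steps at most $\Delta$, including a point where $z=z_*$. Keep the samples that set a new record of penetration. Their depth gaps are at most $C\Delta$ by Proposition 3, and their data polygon has length at most $K$. Theorem 1 applies to them, and letting $\Delta\to0$ gives the following.

**Corollary 1.** *If $\tilde h$ fits the whole curve within $\varepsilon\le\varepsilon_0$, then (29) and (30) hold on $[z_*,0]$ with $\Delta=0$. In particular, exact data determine $h^+$ and $h^-$ uniquely down to the deepest point reached.*

The curve may fold, and no continuity of the fitted family of orbits is required.

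### 5.2 Optimality of the exponents

Take $h_\infty=0$, assume (8), and fix $\omega$ and $l\ge H/\eta$ with $Z\le\theta_0l$. Let the true law be zero. Its orbits $\delta_0=l-(l-z)\cos t$, for $-Z\le z\le0$, have data on a line segment.

Fix $n\ge1$ and a smooth nonzero $\psi\ge0$ supported in $[-1,0]$, with $|\psi'|,|\psi^{(n)}|\le\Lambda$. For small $s>0$, define the dissipative law

$$
\tilde h^-(x)=s^n\psi(x/s),\qquad \tilde h^+=-\tilde h^- .
$$

For each $z<0$, Proposition 1 gives a tapping orbit $\delta$ of $\tilde h$ with that closest approach. We measure time from its turning point and denote its force by $f$.

By convexity, $\delta$ spends a time at most $C\sqrt s$ in $[-s,0]$, so $F\le Cs^{n+1/2}$. Since $\delta_0$ is even, (10) gives $|\delta(t)-\delta(-t)|\le CF$. The two branches have opposite signs and Lipschitz constant $O(s^{n-1})$, so

$$
\Big|\int f\,dt\Big|\le Cs^{n-1}F\sqrt s\le Cs^{2n}\le Cs^{n+1}.
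$$

Also $|t|\le C|\dot\delta|$ during contact, so $\int|t||f|\,dt\le C\int|\tilde h^-|\,dx\le Cs^{n+1}$. The integral of $f$ against any bounded Lipschitz function is therefore $O(s^{n+1})$.

Apply this to $e^{-it}$ and to translates of the periodic Green function with its first harmonic removed, which is Lipschitz. We obtain

$$
\int fe^{-it}dt=O(s^{n+1}),\qquad \delta=l-B\cos(t-t_0)+O(s^{n+1}).
$$

Comparing minima gives $B=l-z+O(s^{n+1})$. After the shift by $t_0$, the first harmonic of (2) reads

$$
\Gamma e^{i\phi}=-\frac{B}{L(i\omega)}-\frac1\pi\int fe^{-it}dt=\chi_0+O(s^{n+1}).
$$

Thus $\tilde h$ fits the whole segment within $Cs^{n+1}$, whereas its potentials have size $cs^{n+1}$ and its forces have size $cs^n$.

**Theorem 2.** *In this setting, for every $n\ge1$ and every small $\varepsilon$, there is a dissipative $\varepsilon$-fit with no residual force and with $n$-th derivatives bounded by $\Lambda$ such that*

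$$
\sup|U^\pm-\tilde U^\pm|\ge c\,\varepsilon,\qquad \sup|h^\pm-\tilde h^\pm|\ge c\,\varepsilon^{n/(n+1)} .
$$

*Hence the exponents of $\varepsilon$ in (29) and (30) cannot be improved.*

## 6 Range of Validity

We now evaluate (5). Put $S=\pi-T$ and $\nu=(|L(i\omega)|^{-1}+\lambda)/\mu$. For a solution $u$ as in (4), let $E=(u^2+\dot u^2)^{1/2}$. Then $|\ddot u+u|\le\nu E$, so $E\le E(\pi)e^{\nu S}$ on $[T,2\pi-T]$.

Let $u_0$ solve $\ddot u_0+u_0=0$ with the same state at $\pi$. On this interval, variation of constants and direct integration give

$$
\int|u-u_0|\,dt\le\nu S^2e^{\nu S}E(\pi),\qquad
\Big|\int u_0e^{-it}dt\Big|\ge(S-\sin T\cos T)\,E(\pi).
$$

Whenever the denominator is positive, it follows that

$$
N\le\frac{e^{\nu S}}{S-\sin T\cos T-\nu S^2e^{\nu S}} .
$$

The cantilever of [1] has $\xi=0.00378$. At resonance, with $\lambda\le0.002$, it satisfies $\nu\le0.01$. For any $\nu\le0.01$, choose

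$$
T=0.4,\qquad b_0=0.1,\qquad b_1=0.5,\qquad g=0.03,\qquad \eta=0.25 .
$$

Then $N<0.45$, $\mu<1.0102$ and $\beta<0.0102$, so

$$
2TN\bar\alpha<0.557<0.575<\alpha .
$$

Both (5) and (8) hold. These values allow an interaction window of one eighth of the period and adhesion up to one quarter of the spring force at deflection $l$. For that cantilever, the drive bound allows separations down to about a quarter of the free amplitude. We make no claim that the particular measurements in [1] satisfy (3).

A high quality factor is not essential. Take $\lambda=0$ and $T=0$, and suppose that $\int_0^{2\pi}ue^{-it}dt=0$. Integrating the free equation against $e^{-it}$ gives

$$
\mu[\dot u]+(\beta+i\mu)[u]=0,
$$

where brackets denote the change over one period. Both changes must vanish, so $u$ is periodic and hence zero. By continuity, $N$ stays bounded as $T\to0$ for every $\xi,\omega>0$. Therefore, if $g+\eta<1$, condition (5) holds for all sufficiently small $T$, $b_0$ and $b_1$.

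## 7 Conclusions

Under the short-contact condition, first-harmonic data determine both branches of a hysteretic tip–sample force without the sinusoidal approximation. The potentials, the energy loss and the true indentation depend Lipschitz continuously on the data, and the forces are recovered at the optimal Hölder rate. The result includes stiff contacts, for which harmonic balance fails with every force model.

The theorem has limits. It concerns one cantilever mode and a known long-range tail, and it does not cover the small-amplitude operation treated in [17]. Forces may jump at the turning point, but jumps in distance, such as the onset step in the piecewise model of [1], must be replaced by ramps. The error constant is not explicit and depends on $\Lambda$. Depths skipped by a bistable jump enter through $\Delta$, whose exponent is not claimed to be optimal. Finally, the theorem certifies a fit once it is found, but gives no fast algorithm for finding one.

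## References

1. M. Basso, D. Materassi, M. Salapaka, Hysteresis models of dynamic mode atomic force microscopes: analysis and identification, arXiv:0710.3922 (2007).
2. U. Dürig, *Appl. Phys. Lett.* **75**, 433 (1999).
3. J. E. Sader, S. P. Jarvis, *Appl. Phys. Lett.* **84**, 1801 (2004).
4. J. E. Sader et al., *Nanotechnology* **16**, S94 (2005).
5. H. Hölscher, *Appl. Phys. Lett.* **89**, 123109 (2006).
6. M. Lee, W. Jhe, *Phys. Rev. Lett.* **97**, 036104 (2006).
7. S. Hu, A. Raman, *Nanotechnology* **19**, 375704 (2008).
8. A. J. Katan, M. H. van Es, T. H. Oosterkamp, *Nanotechnology* **20**, 165703 (2009).
9. A. F. Payam, D. Martin-Jimenez, R. Garcia, *Nanotechnology* **26**, 185706 (2015).
10. D. Platz, D. Forchheimer, E. A. Tholén, D. B. Haviland, Interaction imaging with amplitude-dependence force spectroscopy, arXiv:1208.1484 (2012).
11. S. Laflamme, B. Guner, O. E. Dagdeviren, *J. Phys. Chem. Lett.* **16**, 12661 (2025).
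12. O. E. Dagdeviren, U. D. Schwarz, *Rev. Sci. Instrum.* **90**, 033707 (2019).
13. J. E. Sader, B. D. Hughes, F. Huber, F. J. Giessibl, *Nat. Nanotechnol.* **13**, 1088 (2018).
14. S. Santos, Reconstructing non-Markovian forces in atomic force microscopy, arXiv:2611.35974 (2026).
15. M. Stark, R. W. Stark, W. M. Heckl, R. Guckenberger, *Proc. Natl. Acad. Sci. USA* **99**, 8473 (2002).
16. B. Gotsmann, B. Anczykowski, C. Seidel, H. Fuchs, *Appl. Surf. Sci.* **140**, 314 (1999).
17. O. E. Dagdeviren, N. Basaran, B. Guner, Self-consistent measurement of nanoscale interaction forces, arXiv:2612.39427 (2026).
18. L. D. Landau, E. M. Lifshitz, *Mechanics*, 3rd ed., §12, Pergamon (1976).
19. R. Gorenflo, S. Vessella, *Abel Integral Equations*, Lecture Notes in Mathematics 1461, Springer (1991).
20. V. I. Babitsky, *Theory of Vibro-Impact Systems and Applications*, Springer (1998).
21. F. J. Giessibl, *Phys. Rev. B* **56**, 16010 (1997).
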